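\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Intermediate $\beta$-shifts of finite type in a fibre]{Intermediate $\beta$-shifts of finite type are dense precisely in the Pisot and Salem fibres}
\author{Claude}
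\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bases $\beta\in(1,2)$ for which the intermediate $\beta$-shift associated with $x\mapsto\beta x+\alpha\bmod 1$ is of finite type for a dense set of $\alpha\in[0,2-\beta]$: they are exactly the Pisot and the Salem numbers. Density was previously known for multinacci numbers. The result is deduced from the corresponding classification, for all non-integer $\beta>1$, of the slopes for which matching is dense. We also prove the conjecture that, for every Pisot slope, matching holds for Lebesgue almost every $\alpha$.
\end{abstract}

\maketitle

\section{Introduction, motivation and statement of main results}

\subsection{Introduction and motivation}

\noindent For $\beta>1$ and $\alpha\in[0,1)$, iteration of the map $T_{\beta,\alpha}\colon x\mapsto\beta x+\alpha\bmod 1$ produces expansions of real numbers in base $\beta$. Their study was begun by R\'enyi \cite{Renyi} and Parry \cite{Parry60,Parry64}. When $\beta\in(1,2)$ and $\alpha\in[0,2-\beta]$, the map has two branches on $[0,1]$, which meet at $p=(1-\alpha)/\beta$. Write $T^{+}_{\beta,\alpha}$ and $T^{-}_{\beta,\alpha}$ for the versions sending $p$ to $0$ and to $1$ respectively, and $\tau^{\pm}_{\beta,\alpha}(x)\in\{0,1\}^{\mathbb N}$ for the corresponding itineraries of $x\in[0,1]$. The set $\Omega_{\beta,\alpha}$ of all these itineraries is the \textit{intermediate $\beta$-shift}, and the words $\tau^{\pm}_{\beta,\alpha}(p)$ are its \textit{kneading invariants}. The choices $\alpha=0$ and $\alpha=2-\beta$ give the greedy and the lazy $\beta$-shift.

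A subshift is of \textit{finite type} if it is defined by finitely many forbidden words, and \textit{sofic} if it is a factor of a subshift of finite type. Li, Sahlsten and Samuel, and Kalle and Steiner, showed how to read these properties from the kneading invariants.

\begin{theorem}[{\cite[Theorem 1.3]{LSS} and \cite{KS}}]\label{thm:kneading}
Let $\beta\in(1,2)$ and $\alpha\in(0,2-\beta)$. Then $\Omega_{\beta,\alpha}$ is of finite type if and only if both kneading invariants are periodic, and it is sofic if and only if both are eventually periodic.
\end{theorem}

This criterion does not say for which bases such parameters $\alpha$ occur. The main theorem of \cite{LSS} supplies one of them, $\alpha=1-\beta/2$, whenever $\beta^{2^{k}}$ is a multinacci number for some $k\geq1$. (A \textit{multinacci number} is the root in $(1,2)$ of $x^{m}=x^{m-1}+\dots+x+1$, with $m\geq2$.) In these examples the map is not transitive and the greedy $\beta$-shift is not sofic. Li, Sahlsten, Samuel and Steiner \cite{LSSS} then proved that the pairs $(\beta,\alpha)$ of finite type are dense in the parameter space. They asked whether such pairs are dense in the fibre $\{\beta\}\times[0,2-\beta]$ whenever a power of $\beta$ is a Perron number. Quackenbush, Samuel and West \cite{QSW} proved this for multinacci numbers, and obtained density of the sofic parameters for Pisot numbers. Sun, Li and Ding \cite{SLD} found a Perron number whose fibre contains no parameter of finite type in its interior. They also showed that density in a fibre is equivalent to density of matching, and asked about the remaining Pisot numbers.

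Here $T_{\beta,\alpha}$ is said to have \textit{matching} if $T^{n}_{\beta,\alpha}(0^{+})=T^{n}_{\beta,\alpha}(1^{-})$ for some $n$. Bruin, Carminati and Kalle \cite{BCK} proved that matching holds for almost every $\alpha$ if $\beta$ is a quadratic Pisot number or the tribonacci number, and Dajani and Huang \cite{DH} did so for generalised multinacci numbers. A conjecture originating in \cite{BCK} (see \cite{BK,SLD}) predicts the same for all Pisot numbers. For a few Salem numbers, among them Lehmer's number, matching was observed in \cite{BCK}, but its prevalence was left open.

\subsection{Main results}

\noindent Recall that an algebraic integer $\beta>1$ is a \textit{Pisot number} if its other conjugates lie in the open unit disc. It is a \textit{Salem number} if they lie in the closed unit disc and at least one lies on the unit circle. Our first result settles the question of density in every fibre.

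\begin{theorem}\label{thm:main}
For $\beta\in(1,2)$ the following are equivalent.
\begin{enumerate}
\item\label{main:sft} The shift $\Omega_{\beta,\alpha}$ is of finite type for a dense set of $\alpha\in[0,2-\beta]$.
\item\label{main:sofic} The shift $\Omega_{\beta,\alpha}$ is sofic for a dense set of $\alpha\in[0,2-\beta]$.
\item\label{main:PS} The base $\beta$ is a Pisot number or a Salem number.
\end{enumerate}
\end{theorem}

It rests on the next theorem, in which there is no restriction on the number of branches. Part \ref{match:Pisot} is the conjecture mentioned above.

\begin{theorem}\label{thm:matching}
Let $\beta>1$ be a non-integer.
\begin{enumerate}
\item\label{match:Pisot} If $\beta$ is a Pisot number, then $T_{\beta,\alpha}$ has matching for Lebesgue almost every $\alpha\in[0,1)$.
\item\label{match:Salem} If $\beta$ is a Pisot or a Salem number, then $T_{\beta,\alpha}$ has matching for all $\alpha$ in an open dense subset of $[0,1)$.
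\item\label{match:converse} If $T_{\beta,\alpha}$ has matching for a dense set of $\alpha\in[0,\lceil\beta\rceil-\beta]$, then $\beta$ is a Pisot or a Salem number.
\end{enumerate}
\end{theorem}

Part \ref{match:converse} is reminiscent of Schmidt's theorem \cite{Schmidt} that $\beta$ is a Pisot or a Salem number if every rational in $[0,1)$ has an eventually periodic greedy expansion. Our treatment of Salem numbers does not rely on any periodicity conjecture. It also does not determine the Lebesgue measure of the matching set for such slopes.

We return finally to the non-transitive examples of \cite{LSS}. For $n\geq2$ and $1<\beta^{n}<2$, set $u=1+\beta+\dots+\beta^{n-1}$ and
\[
I_{n}(\beta)=\left[\frac{1}{\beta u},\ \frac{-\beta^{n+1}+\beta^{n}+2\beta-1}{\beta u}\right]\subset(0,2-\beta).
\]
By results of Palmer \cite{Palmer} and Glendinning \cite{Glendinning}, the maps $T^{\pm}_{\beta,\alpha}$ are not transitive for $\alpha\in I_{n}(\beta)$.

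\begin{corollary}\label{cor:roots}
The shift $\Omega_{\beta,\alpha}$ is of finite type for a dense set of $\alpha\in I_{n}(\beta)$ if and only if $\beta^{n}$ is a Pisot or a Salem number. If this holds and $\beta$ itself is neither Pisot nor Salem, then the greedy and lazy $\beta$-shifts are not sofic.
\end{corollary}

When $\beta^{n}$ is a multinacci number, the density statement is contained in \cite{QSW}.

\subsection{Outline}

\noindent Section~\ref{sec:defs} collects notation and auxiliary results. Parts \ref{match:Pisot} and \ref{match:converse} of Theorem~\ref{thm:matching} are proved in Section~\ref{sec:Pisot}. Part \ref{match:Salem}, which takes most of the work, is proved in Section~\ref{sec:Salem}. Theorem~\ref{thm:main} and Corollary~\ref{cor:roots} are deduced in Section~\ref{sec:main}.

\section{Definitions and auxiliary results}\label{sec:defs}

\noindent Throughout, $\beta>1$ is a fixed non-integer, $\Lambda=\Z[\beta]$, and $|A|$ denotes the Lebesgue measure of a set $A$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

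\subsection{A change of coordinates}

\noindent For $l\in\R$ put $X=[l,l+1)$ and define, for all $x\in\R$,
\[
e(x)=\lfloor\beta x-l\rfloor\qquad\text{and}\qquad Tx=T_{l}x=\beta x-e(x)\in X.
\]
Translation by $l$ conjugates $T_{\beta,\alpha}$, with $\alpha=(\beta-1)l\bmod1$, to $T|_{X}$. In terms of the digits $e_{j}=e\circ T^{j-1}$,
\begin{equation}\label{eq:orbit}
T^{n}x=\beta^{n}x-\sum_{j=1}^{n}e_{j}(x)\beta^{n-j}.
\end{equation}
We call $x$ a \textit{cut of order} $j\geq1$ if $T^{j}x=l$. On an interval with no cut of order at most $n$, the first $n$ digits are constant, and we say that $T^{n}$ maps this interval \textit{affinely}. Set
\[
r_{n}(x)=r_{n}^{l}(x)=\min_{1\leq j\leq n}\beta^{n-j}\dist(T^{j}x,l+\Z),
\]
so that $\beta^{-n}r_{n}(x)$ is the distance from $x$ to the nearest cut of order at most $n$. By induction on $j$, if $|t|<\beta^{-n}r_{n}(x)$, then
\begin{equation}\label{eq:perturb}
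T^{j}_{l+t}(x+t)=T^{j}_{l}(x+t)=T_{l}^{j}x+\beta^{j}t\neq l+t\qquad(1\leq j\leq n).
\end{equation}
If $l\notin\Q(\beta)$ and $x\in l+\Q(\beta)$, then $T^{n}x\in\beta^{n}l+\Q(\beta)$. Hence such an $x$ is not a cut, and the points of its orbit are distinct.

We say that $x$ and $y$ \textit{merge}, and write $x\sim y$, if $T^{n}x=T^{n}y$ for some $n$. This is an equivalence relation. If $x\sim y$, then $y-x\in\Q(\beta)$ and $x+t\sim y+t$ for all small $t\geq0$. If in addition neither point is a cut, then merging persists for all small $|t|$ and under small changes of $l$.

Let $\cM$ be the set of $l$ such that, for some $n$, we have $T_{l}^{n}(l)=T_{l}^{n}(l+1)$ and neither $l$ nor $l+1$ is a cut of order at most $n$. This set is open, and its elements give maps with matching. A parameter $l\notin\Q(\beta)$ lies in $\cM$ if and only if $l\sim l+1$.

\subsection{The transfer operator}

\noindent Let $Pg(x)=\beta^{-1}\sum_{Ty=x}g(y)$, and let $BV$ be the space of functions of bounded variation on $X$, modulo null functions. We use the following classical facts about piecewise expanding maps.

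\begin{theorem}[{\cite{LY,HK,Kowalski}; see also \cite{BG}}]\label{thm:transfer}
For each $l$ the following hold.
\begin{enumerate}
\item\label{tr:LY} There are $C$ and $\vartheta<1$ with $\|P^{n}g\|_{BV}\leq C(\vartheta^{n}\|g\|_{BV}+\|g\|_{1})$ for all $g\in BV$ and $n\geq0$.
\item\label{tr:spec} Every point of modulus one in the spectrum of $P$ on $BV$ is a root of unity.
\item\label{tr:lower} If $h\in L^{1}(X)$ is non-negative and $Ph=h$, then $h\in BV$ and there is $c_{0}>0$ with $h\geq c_{0}$ almost everywhere on $\{h>0\}$.
\end{enumerate}
\end{theorem}

\subsection{Segments and splitting}\label{sec:split}

\noindent For a bounded open interval $J$ and $\delta\in\R$, the \textit{segment} $(J,\delta)$ is the set $\{(x,x+\delta)\colon x\in J\}$. It has \textit{length} $|J|$ and \textit{difference} $\delta$. It is \textit{separated} if it contains no merging pair. Put $F=T\times T$. If $T^{n}$ maps $J$ and $J+\delta$ affinely, then $F^{n}(J,\delta)$ is a segment, called an \textit{affine image} of $(J,\delta)$. The \textit{right}, \textit{left} and \textit{two-sided germs} at $(x,y)$ are the segments $\{(x+t,y+t)\}$ with $t$ in $(0,\eps)$, $(-\eps,0)$ and $(-\eps,\eps)$ respectively, where $\eps$ is sufficiently small.

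A \textit{$k$-family} is a collection of translates $J+a_{1},\dots,J+a_{k}$, and its segments are the $(J+a_{i},a_{j}-a_{i})$ with $i\neq j$. Let $n$ be the least order of a cut in one of these intervals. After relabelling, $T^{n}(x+a_{1})=l$ for some $x\in J$. To \textit{split} the family at $x$ is to form the $k+1$ points
\[
y_{0}=l+1,\qquad y_{1}=l,\qquad y_{i}=T^{n}(x+a_{i})\quad(2\leq i\leq k).
\]
Suppose that $y_{1},\dots,y_{k}$ are distinct. Then $T^{n}$ is continuous at $x+a_{i}$ for $i\geq2$. Consequently, the right germs at the pairs from $\{y_{1},y_{2},\dots,y_{k}\}$, and the left germs at the pairs from $\{y_{0},y_{2},\dots,y_{k}\}$, are affine images under $F^{n}$ of subsegments of the family.

A segment is a $2$-family, and we call it \textit{trivial} if splitting gives $y_{1}=y_{2}$. Equivalently, $T^{n}x=T^{n}(x+\delta)$ for all $x\in J$, where $n$ is as above.

\begin{lemma}\label{lem:germ}
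Let $l\notin\Q(\beta)$. If merging pairs are dense in a non-trivial segment, then they are dense in the left or the right germ at $(l,l+1)$.
\end{lemma}

\begin{proof}
Let the segment be $(J,\delta)$, so that $\delta\in\Q(\beta)$. For large $n$, the set $A=\{x\in J\colon T^{n}x=T^{n}(x+\delta)\}$ is a non-empty finite union of non-degenerate intervals. If $A=J$, split the segment. Otherwise, split a small subsegment around a boundary point $x\in J$ of $A$. This subsegment is non-trivial, since $x$ or $x+\delta$ is a cut of order at most $n$, and $A$ contains no neighbourhood of $x$.

In both cases we obtain $y_{2}\in l+\Q(\beta)$, and $A$ contains a one-sided neighbourhood of the splitting point. Hence $y_{2}\sim l$ or $y_{2}\sim l+1$. Suppose that $y_{2}\sim l$, the other case being symmetric. Then $y_{2}-t\sim l-t$ for all small $t>0$, while $y_{2}-t\sim l+1-t$ for a dense set of such $t$.
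\end{proof}

\subsection{Typical parameters}

\noindent We first show that most points are far from cuts, both in phase space and in parameter space.

\begin{lemma}\label{lem:growth}
Let $l_{0}\notin\Q(\beta)$. There are $C$ and an open interval $L\ni l_{0}$ such that the following hold for all $\kappa>0$.
\begin{enumerate}
\item\label{gr:phase} If $J$ is an interval with $|J|\leq1$ and $n\geq C\log(2/|J|)$, then $|\{x\in J\colon r^{l_{0}}_{n}(x)\leq\kappa\}|\leq C\kappa|J|$.
\item\label{gr:par} For all $a\in\R$ and $n\geq1$, we have $|\{l\in L\colon r^{l}_{n}(l+a)\leq\kappa\}|\leq C\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q$ with $\beta^{q}>2$. For $l$ near $l_{0}$, the cuts of order at most $q$ in $[l,l+1]$ are among the values at $l$ of finitely many functions $l\mapsto\beta^{-j}(l+\lambda)$, with $1\leq j\leq q$ and $\lambda\in\Lambda$. These functions take distinct values at $l_{0}$. Choose $L$ so small that their ranges on $L$ are at mutual distance at least $c$.

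Divide $J$ at the cuts of $T_{l_{0}}$ of order at most $n$. Similarly, divide $L$ at the parameters $l$ for which $l+a$ is a cut of $T_{l}$ of order at most $n$. In either case let $N_{n}$ be the number of pieces; it is bounded for $n\leq q$. On a piece of length $t$, the map $x\mapsto T_{l_{0}}^{n}x$, respectively $l\mapsto T_{l}^{n}(l+a)$, is affine with slope $\beta^{n}$. So this piece is divided into at most $2+\beta^{n}t/c$ pieces at time $n+q$. In the first case this gives $N_{n+q}\leq2N_{n}+\beta^{n}|J|/c$, and hence
\begin{equation}\label{eq:pieces}
N_{n}\leq C(2^{n/q}+\beta^{n}|J|).
\end{equation}
In the second case it gives $N_{n}\leq C\beta^{n}$. It remains to note that a point at which $r_{n}\leq\kappa$ lies within $C\kappa\beta^{-n}$ of an endpoint of its piece.
\end{proof}

The next lemma is proved by a density point argument like that of Bruin and Keszthelyi \cite{BK}, whose results contain \ref{T3}.

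\begin{lemma}\label{lem:typical}
Almost every $l$ is \textup{typical}, meaning that $l\notin\Q(\beta)$ and that the following hold for all $x,y\in l+\Q(\beta)$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} There are $\kappa>0$ and an infinite set $\cN(x,y)$ of times $n$ with $r_{n}(x),r_{n}(y)\geq\kappa$.
\item\label{T2} If $x\not\sim y$, and $T^{n}y-T^{n}x$ takes finitely many values for $n\in\cN(x,y)$, then the two-sided germ at $(x,y)$ is separated.
\item\label{T3} The orbit of $l$ is dense in some interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b\in\Q(\beta)$. By Lemma~\ref{lem:growth}\ref{gr:par}, the set of $l\in L$ with $\min\{r^{l}_{n}(l+a),r^{l}_{n}(l+b)\}\leq\kappa$ for all large $n$ has measure at most $C\kappa$. Letting $\kappa\to0$ gives \ref{T1} almost everywhere.

Consider the sets $\{l\colon l+a\not\sim l+b\text{ under }T_{l}\}$ with $a,b\in\Q(\beta)$, and the sets $\{l\colon T_{l}^{n}(l)\notin U\text{ for all }n\}$ with $U$ a rational interval. Almost every $l$ is a density point of each of these countably many Borel sets to which it belongs. Fix such an $l$ satisfying \ref{T1}.

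In the situation of \ref{T2}, pass to a subset of $\cN(x,y)$ along which $T^{n}x\to z$ and $T^{n}y-T^{n}x=\delta$. It suffices to show that the segment $((z-\kappa,z+\kappa),\delta)$ is separated. If it is not, then it contains a merging pair of points which are not cuts. So there is an open interval $U$, with closure in $(z-\kappa,z+\kappa)$, such that all pairs of $(U,\delta)$ merge under $T_{l+t}$ for all small $t$. By \eqref{eq:perturb}, for large $n$ in our subset, $x+t$ and $y+t$ merge under $T_{l+t}$ whenever $T^{n}x+\beta^{n}t\in U$. These $t$ fill a fixed proportion of $(-\kappa\beta^{-n},\kappa\beta^{-n})$, contradicting the choice of $l$.

In the same way, if $z$ is a limit point of $T^{n}l$ along $\cN(l,l)$, then the orbit of $l$ meets every rational interval with closure in $(z-\kappa,z+\kappa)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:matching}\ref{match:Pisot} and \ref{match:converse}}\label{sec:Pisot}

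\noindent The use of a largest non-merging family in the following proof is related to the argument of Barge and Diamond \cite{BD} for Pisot substitutions.

\begin{proof}[Proof of Theorem~\ref{thm:matching}\ref{match:Pisot}]
Let $\beta$ be a Pisot number and let $l$ be typical. We show that $l\sim l+1$.

Let $y-x\in\Lambda$. By \eqref{eq:orbit}, for all large $n$ every conjugate of $T^{n}y-T^{n}x\in\Lambda$ is bounded by a constant independent of $x$ and $y$. So these differences eventually lie in one fixed finite set. Hence there is a largest $k\geq1$ for which some $k$-family has all its segments separated and all its differences in $\Lambda$.

Split such a family. The points $y_{0},\dots,y_{k}$ lie in $l+\Lambda$, so none of them is a cut. Every pair among them, except possibly $(y_{0},y_{1})$, has a separated one-sided germ and therefore does not merge. If also $l\not\sim l+1$, then by \ref{T2} the two-sided germs at all these pairs are separated. They form a $(k+1)$-family, which contradicts the choice of $k$.

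Thus $\cM$ has full measure.
\end{proof}

For the converse we use a theorem of Feng, which builds on work of Akiyama and Komornik \cite{AK}.

\begin{theorem}[\cite{Feng}]\label{thm:Feng}
Let $m$ be a positive integer. If $1<\beta<m+1$ and $\beta$ is not a Pisot number, then the values at $\beta$ of the polynomials with coefficients in $\{0,\pm1,\dots,\pm m\}$ are dense in $\R$.
\end{theorem}

Theorem~\ref{thm:matching}\ref{match:converse} is a special case of the next result.

\begin{proposition}\label{prop:converse}
Suppose that, for a dense set of $\alpha\in[0,\lceil\beta\rceil-\beta]$, the sequence $T^{n}_{\beta,\alpha}(1^{-})-T^{n}_{\beta,\alpha}(0^{+})$ takes finitely many values. Then $\beta$ is a Pisot or a Salem number.
\end{proposition}

\begin{proof}
Put $m=\lfloor\beta\rfloor$ and $b=m/(\beta-1)$, so that the range of $\alpha$ corresponds to $l\in[0,b-1]$. For a dense set of such $l$, the numbers
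\[
\beta^{n}-\sum_{j=1}^{n}\bigl(e_{j}((l+1)^{-})-e_{j}(l)\bigr)\beta^{n-j}
\]
form a finite set. In particular $\beta$ is an algebraic integer. Suppose that it has a conjugate $\gamma\neq\beta$ with $|\gamma|>1$, and define $\phi_{l}(x)=\sum_{j\geq1}e_{j}(x)\gamma^{-j}$ using the digits of $T_{l}$. Replacing $\beta$ by $\gamma$ above and dividing by $\gamma^{n}$ gives $\phi_{l}((l+1)^{-})-\phi_{l}(l)=1$ on our dense set.

The function $(l,x)\mapsto\phi_{l}(x)$ is locally bounded, and is continuous wherever $x$ is not a cut of $T_{l}$. Hence $l\mapsto\phi_{l}\in L^{1}[0,b]$ is continuous. Moreover, for $l\in(0,b-1)\setminus\Q(\beta)$,
\begin{equation}\label{eq:defect}
\phi_{l+t}(x+1)-\phi_{l+t}(x)-1\to0\qquad\text{as }(t,x)\to(0,l).
\end{equation}
Fix such an $l$. The maps $T_{l+t}$ and $T=T_{l}$ agree at $x$ unless $Tx$ is within $|t|$ of $l$ or $l+1$, where they may differ by $1$. By \eqref{eq:defect}, we therefore have
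\[
\gamma\phi_{l+t}=e+\phi_{l+t}\circ T+w_{t}\circ T,\qquad\text{where }\|w_{t}\|_{L^{1}(X)}=o(|t|).
\]
Iteration gives $\phi_{l+t}-\phi_{l}=\sum_{j\geq1}\gamma^{-j}w_{t}\circ T^{j}$. By Theorem~\ref{thm:transfer}\ref{tr:LY}, this has norm $o(|t|)$ in $L^{1}[0,b]$. So the continuous map $l\mapsto\phi_{l}$ has zero derivative outside a countable set, and it has a constant value $\phi$ on $[0,b-1]$.

Each $x\in[0,b)$ lies in $[l,l+1)$ for one of finitely many $l\in[0,b-1]$, and then $T_{l}((x+i)/\beta)=x$. Therefore
\begin{equation}\label{eq:functional}
\gamma\,\phi((x+i)/\beta)=i+\phi(x)\qquad\text{for }i=0,\dots,m\text{ and almost every }x\in[0,b].
\end{equation}
By iteration, $\gamma^{n}\phi(\beta^{-n}(x+W(\beta)))=W(\gamma)+\phi(x)$ for each polynomial $W$ of degree less than $n$ with coefficients in $\{0,\dots,m\}$. So if $Q$ is a difference of two such polynomials, then $\phi(x+Q(\beta))=\phi(x)+Q(\gamma)$ for almost every $x$ with $x,x+Q(\beta)\in[0,b]$. By Theorem~\ref{thm:Feng}, the distributional derivative of $\phi$ on $(0,b)$ is invariant under a dense set of translations. Thus $\phi$ is affine, with slope $a$ say. Now \eqref{eq:functional} gives $a\gamma/\beta=1$ and $a\gamma/\beta=a$. Hence $\gamma=\beta$, a contradiction.
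\end{proof}

\section{Proof of Theorem~\ref{thm:matching}\ref{match:Salem}}\label{sec:Salem}

\noindent We must show that the open set $\cM$ is dense, which for Pisot numbers was done in Section~\ref{sec:Pisot}. Throughout this section we therefore assume, for a contradiction, that
\begin{center}
\textit{$\beta$ is a Salem number, and $l$ is a typical point of an open interval disjoint from $\cM$.}
\end{center}
In particular $l\not\sim l+1$. Constants may depend on $\beta$ and $l$.

The differences $T^{n}y-T^{n}x$ need no longer stay in a finite set. Their conjugates belonging to the unit circle move like a random walk, a point of view due to Boyd \cite{Boyd}. We first show that this walk can be steered (Sections~\ref{sec:flat}--\ref{sec:steer}). We deduce that pairs whose difference has large conjugates rarely merge (Section~\ref{sec:rare}). This forces a planar extension of $T$ to have an attractor of positive area, which turns out to be incompatible with $l\not\sim l+1$ (Section~\ref{sec:planar}).

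\subsection{Notation}

\noindent The number $\beta$ is a unit, with conjugates $\beta^{\pm1}$ and $\gamma_{1}^{\pm1},\dots,\gamma_{d}^{\pm1}$, where $|\gamma_{i}|=1$. For each $q\geq1$ the $q$-th powers of these numbers are distinct, since otherwise a Galois automorphism would produce a second conjugate of modulus $\beta$. In particular, no $\gamma_{i}$ is a root of unity.

Let $E=\mathbb{C}^{d}$, with its real inner product. For $\lambda=Q(\beta)\in\Lambda$, with $Q\in\Z[x]$, put
\[
\lambda^{*}=Q(1/\beta)\in\R\qquad\text{and}\qquad\lambda'=(Q(\gamma_{1}),\dots,Q(\gamma_{d}))\in E.
\]
Let $\Gamma$ be the isometry $\operatorname{diag}(\gamma_{1},\dots,\gamma_{d})$ of $E$. Fix $S$ so large that each map $s\mapsto s/\beta-e(x)$, with $x\in X$, sends $I=[-S/2,S/2]$ into its interior. Set
\[
\Lambda_{S}=\{\delta\in\Lambda\colon|\delta|<1,\ |\delta^{*}|\leq S\}.
\]
If $y-x\in\Lambda$, then $T^{n}y-T^{n}x\in\Lambda_{S}$ for all large $n$. This holds for all $n$ if $x,y\in X$ and $y-x\in\Lambda_{S}$. The map $\lambda\mapsto(\lambda,\lambda^{*},\lambda')$ embeds $\Lambda$ as a lattice in $\R^{2}\times E$, and we have the following.
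\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} For $H\geq1$, at most $CH^{2d}$ elements $\delta\in\Lambda_{S}$ have $|\delta'|\leq H$. The non-zero ones satisfy $|\delta|\geq cH^{-2d}$, because their norm is a non-zero integer.
\item\label{L2} For each $\eps>0$, the set $\{\theta'\colon\theta\in\Lambda,\ |\theta|,|\theta^{*}|<\eps\}$ meets every ball of some fixed radius in $E$. Indeed, $E$ acts by translations on the torus $(\R^{2}\times E)/\Lambda$, so its return times to a neighbourhood of $0$ are relatively dense.
\end{enumerate}

Put $Z_{n}(x)=\sum_{j=1}^{n}e_{j}(x)(\beta^{-j})'$, and call $D_{n}(x,y)=Z_{n}(y)-Z_{n}(x)$ the \textit{displacement} of the pair $(x,y)$ at time $n$. On bounded sets $|D_{n}|\leq Cn$. Moreover $D_{n+k}=D_{n}+\Gamma^{-n}D_{k}\circ F^{n}$, and
\begin{equation}\label{eq:conj}
(T^{n}y-T^{n}x)'=\Gamma^{n}\bigl((y-x)'-D_{n}(x,y)\bigr)\qquad\text{if }y-x\in\Lambda.
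\end{equation}

By Lemma~\ref{lem:growth}\ref{gr:phase} we may fix $\eta\in(0,1/4)$ such that
\begin{equation}\label{eq:eta}
|\{x\in J\colon r_{n}(x)\leq3\eta\}|\leq|J|/8\qquad\text{whenever }|J|\leq1\text{ and }n\geq C\log(2/|J|).
\end{equation}

\begin{definition}
A \textit{state} is a point $z=(x,y)$ of $[l+\eta,l+1-\eta]^{2}$. We identify it with the segment $\{(x+t,y+t)\colon|t|<\eta\}$. A \textit{descendant at time $n$} of a segment $(J,\delta)$ is a state $F^{n}(x,x+\delta)$, where $x\in J$ and
\[
r_{n}(x)>2\eta,\qquad r_{n}(x+\delta)>2\eta,\qquad\dist(x,\partial J)>2\eta\beta^{-n}.
\]
Its \textit{base} is the interval $(x-\eta\beta^{-n},x+\eta\beta^{-n})$, and its displacement is $D_{n}(x,x+\delta)$.
\end{definition}

A descendant is an affine image of the subsegment over its base. A descendant of an affine image of a subsegment of $(J,\delta)$ is a descendant of $(J,\delta)$. By \eqref{eq:eta}, for $|J|\leq1$ and $n\geq C\log(2/|J|)$,
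\begin{equation}\label{eq:bases}
\text{a quarter of $J$ is covered by disjoint bases of descendants at time $n$.}
\end{equation}
Fix $n_{1}$ with $\beta^{n_{1}}\eta>1$ such that \eqref{eq:eta} and \eqref{eq:bases} hold whenever $\eta\leq|J|\leq1$ and $n\geq n_{1}$. Fix also a finite family $\cJ$ of open subintervals of $X$ such that every subinterval of $X$ of length $2\eta$ contains a member of $\cJ$.

\subsection{Flat segments}\label{sec:flat}

\noindent The sums $Z_{n}$ need not converge, but they have a substitute for a limit on average. By Theorem~\ref{thm:transfer}\ref{tr:spec}, we may define a bounded linear map $\varphi\colon BV\to E$ by $\varphi_{i}(g)=\int_{X}e\cdot(\gamma_{i}-P)^{-1}g$. It satisfies
\[
\varphi(g)=\int gZ_{n}+\Gamma^{-n}\varphi(P^{n}g).
\]
We use the case $n=1$ of this identity to extend $\varphi$ to compactly supported functions of bounded variation on $\R$. Put $\mu(J)=\varphi(\mathbf{1}_{J})/|J|$, and choose $\Phi\colon\R\to E$ with $\Phi(b)-\Phi(a)=\varphi(\mathbf{1}_{[a,b]})$ for $a<b$. By Theorem~\ref{thm:transfer}\ref{tr:LY}, for $J\subset X$ and $n\geq C\log(2/|J|)$,
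\begin{equation}\label{eq:mean}
\Bigl|\mu(J)-\frac{1}{|J|}\int_{J}Z_{n}\Bigr|\leq C,\qquad\text{and hence}\qquad|\mu(J)|\leq C\log(2/|J|).
\end{equation}
If $T^{n}$ maps $J$ affinely and $x\in J$, then
\begin{equation}\label{eq:scaling}
\mu(J)=Z_{n}(x)+\Gamma^{-n}\mu(T^{n}J).
\end{equation}
It follows from \eqref{eq:mean} and \eqref{eq:scaling} that $\Phi$ is continuous.

For $v\in E$, call the segment $(J,\delta)$ \textit{$v$-flat} if $x\mapsto\langle v,\Phi(x+\delta)-\Phi(x)\rangle$ is affine on $J$. Call it \textit{flat} if it is $v$-flat for some unit vector $v$. Flatness passes to limits. By \eqref{eq:scaling}, an affine image under $F^{n}$ is $\Gamma^{n}v$-flat if and only if the original segment is $v$-flat.

\begin{lemma}\label{lem:finite}
For each $\kappa>0$, the flat segments in $X^{2}$ of length at least $\kappa$ have only finitely many differences.
\end{lemma}

\begin{proof}
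Suppose not. Then there are $v_{k}$-flat segments $(J,\delta_{k})$, with unit vectors $v_{k}\to v$ and with $\delta_{k}\to\delta$, $\delta_{k}\neq\delta$. The segment $(J,\delta)$ is $v$-flat. Given $\eps\in(0,\eta)$ and $k$ large, choose $t_{k}$ so that $\theta_{k}=\beta^{t_{k}}(\delta_{k}-\delta)$ satisfies $\eps/\beta\leq|\theta_{k}|\leq\eps$. Let $z_{k}$ be a descendant of $(J,\delta)$ at time $t_{k}$. It is $\Gamma^{t_{k}}v$-flat. Its translate by $(0,\theta_{k})$ is an affine image of a subsegment of $(J,\delta_{k})$, and so is $\Gamma^{t_{k}}v_{k}$-flat.

Passing to a limit and subtracting, we obtain a flat segment in $X^{2}$ of length $2\eta$ whose difference $\theta$ satisfies $0<|\theta|\leq\eps$. Now divide by $\theta$ and let $\eps\to0$ along a subsequence. We find a unit vector $w$ and an interval in $X$ on which the distributional derivative of $\langle w,\Phi\rangle$ is affine. So $\langle w,\Phi\rangle$ is a polynomial of degree at most two there.

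By \eqref{eq:bases}, every interval has a subinterval mapped affinely onto a member of $\cJ$. Repeating this, we pass from our interval, in time $n$ say, to some $J_{0}\in\cJ$ which has a subinterval mapped affinely onto $J_{0}$ by an iterate $T^{q}$. By \eqref{eq:scaling}, $\langle\Gamma^{n+jq}w,\Phi\rangle$ is a polynomial of degree at most two on $J_{0}$ for every $j\geq0$. The numbers $\gamma_{i}^{\pm q}$ are distinct, so the real span of the vectors $\Gamma^{n+jq}w$ contains a complex coordinate axis. Hence some coordinate $\Phi_{i}$ is such a polynomial on $J_{0}$. Then \eqref{eq:scaling} gives $\Phi_{i}''=\gamma_{i}^{-q}\beta^{q}\Phi_{i}''$, so $\Phi_{i}$ is affine on $J_{0}$.

By \eqref{eq:bases} again, two different subintervals $J_{1}$ and $J_{1}+\lambda$ of $J_{0}$ are mapped affinely, by the same iterate, onto the same member of $\cJ$. Then $\lambda\in\Lambda\setminus\{0\}$, and $\mu(J_{1}+\lambda)-\mu(J_{1})=\lambda'$ by \eqref{eq:conj} and \eqref{eq:scaling}. The $i$-th coordinate of the left side vanishes, whereas that of $\lambda'$ does not.
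\end{proof}

We can now repeat the argument of the Pisot case within the class of flat segments.

\begin{lemma}\label{lem:flat}
Every flat segment is trivial.
\end{lemma}

\begin{proof}
We begin with three observations.

(a) \textit{The difference $\delta$ of a flat segment lies in $\Q(\beta)$.} A descendant at time $n$ has difference in $\beta^{n}\delta+\Lambda$. By Lemma~\ref{lem:finite}, the same difference occurs at two different times.

(b) \textit{Let $x,y\in l+\Q(\beta)$ and $v\neq0$, and let a one-sided germ at $(x,y)$ be $v$-flat. Then the two-sided germ is $v$-flat, and it is separated if $x\not\sim y$.} Suppose that the right germ is $v$-flat, and take $\kappa$ from \ref{T1}. For large $n\in\cN(x,y)$, the segment of length $\kappa$ to the right of $F^{n}(x,y)$ is $\Gamma^{n}v$-flat. By Lemma~\ref{lem:finite} these segments have finitely many differences, so \ref{T2} gives the last assertion. Choose $2d+1$ of these times with the same difference, such that the distinct points $T^{n}x$ are at mutual distance less than $\kappa$. Order them by the position of $T^{n}x$. For one of them, $\Gamma^{n}v$ is a real linear combination of the preceding vectors. The preceding segments all contain $F^{n}(x,y)$, so the two-sided germ at this point is $\Gamma^{n}v$-flat. Pulling back by $F^{n}$ proves (b).

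(c) \textit{There is a largest $k$ for which some $k$-family has all its segments separated and $v$-flat, for a common $v\neq0$.} Given such a family and a large $n$, \eqref{eq:eta} provides $x\in J$ with $\dist(x,\partial J)>2\eta\beta^{-n}$ and with $r_{n}(x+a_{i})>2\eta$ for at least $k/2$ indices. The corresponding points $T^{n}(x+a_{i})$ are distinct. By Lemma~\ref{lem:finite}, their differences lie in a fixed finite set.

Now suppose that some non-trivial segment is flat, and split it. By (a) and (b), the two-sided germs at $(l,y_{2})$ and $(l+1,y_{2})$ are $w$-flat for a common $w\neq0$. Hence so is the germ at $(l,l+1)$, and it is separated by (b). Thus $k\geq2$ in (c).

Split a $k$-family as in (c). By (a) and (b), for a common $w\neq0$, the two-sided germs at all pairs $(y_{i},y_{j})$ other than $(y_{0},y_{1})$ are $w$-flat and separated. Passing through $y_{2}$ as before, the same holds at $(y_{0},y_{1})$. This gives a $(k+1)$-family, a contradiction.
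\end{proof}

\subsection{Good descendants}

\noindent Let $\cT$ be the set of trivial states. They merge by time $n_{1}$, so they have finitely many differences. Choose $\theta_{1}\in(0,\eta/\beta)$ such that none of these differences has modulus in $(0,2\beta\theta_{1}]$, and put $\theta_{0}=\beta^{-2n_{1}}\theta_{1}/4$. Using the maximum norm on $\R^{2}$, call a state $z$ \textit{good} if $\dist(z,\cT)>\theta_{0}$. Let $\cK$ be the compact set of states with $\dist(z,\cT)\geq\theta_{0}$. By Lemma~\ref{lem:flat}, no state in $\cK$ is flat.

\begin{lemma}\label{lem:good}
There is $c>0$ for which the following hold.
\begin{enumerate}
\item\label{good:1} A state which is not good has a descendant $z_{1}$ at time $n_{1}$ with the following property. If the difference $\theta$ of $z_{1}$ is non-zero, then a proportion $c$ of $z_{1}$ is covered by disjoint bases of good descendants of $z_{1}$, with displacement $0$ and at a time at most $C\log(2/|\theta|)$.
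\item\label{good:2} For each $A\geq1$ there is $C_{A}$ with the following property for all large $H$. Let $(J,\delta)\subset X^{2}$, with $\delta\in\Lambda_{S}$, $H/2\leq|\delta'|\leq2H$ and $|J|\geq H^{-A}$. Then a proportion $c$ of $J$ is covered by disjoint bases of good descendants at times at most $C_{A}\log H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be within $2\theta_{0}$ of $z_{0}\in\cT$. By \eqref{eq:eta}, there is $|t|<\eta/2$ such that $r_{n_{1}}>3\eta$ at both coordinates of $z_{0}+(t,t)$. The pair $z+(t,t)$ has the same first $n_{1}$ digits. So $z_{1}=F^{n_{1}}(z+(t,t))$ is a descendant of $z$, and $|\theta|\leq4\beta^{n_{1}}\theta_{0}=\beta^{-n_{1}}\theta_{1}$.

If $\theta\neq0$, choose $k\geq n_{1}$ with $\beta^{k}|\theta|\in[\theta_{1},\beta\theta_{1})$. Let $(x,x+\theta)$ lie in the middle half of $z_{1}$, with $r_{k}(x)>3\eta$. Then $x$ and $x+\theta$ have the same first $k$ digits, and $F^{k}(x,x+\theta)$ is a descendant at distance at least $\theta_{1}/2$ from $\cT$. Now \eqref{eq:eta} gives \ref{good:1}.

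For \ref{good:2}, apply \eqref{eq:bases} at a time of order $\log H$, and then apply \ref{good:1} to those descendants which are not good. By \eqref{eq:conj}, the differences $\theta\in\Lambda_{S}$ which arise satisfy $H/4\leq|\theta'|\leq4H$. Hence $|\theta|\geq cH^{-2d}$ by \ref{L1}.
\end{proof}

\subsection{Existence of separated segments}

\noindent For $\delta\in\Lambda$ put
\[
M(J,\delta)=\mu(J+\delta)-\mu(J)-\delta'.
\]
By \eqref{eq:conj} and \eqref{eq:scaling}, passing to an affine image does not change $|M|$. By \eqref{eq:mean},
\begin{equation}\label{eq:M}
|M(J,\delta)+\delta'|\leq C\log(2/|J|)\qquad\text{if }(J,\delta)\subset X^{2}.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $(J,\delta)\subset X^{2}$ with $\delta\in\Lambda_{S}$. Suppose that $H=|M(J,\delta)|$ is sufficiently large and that $|J|\geq1/H$. Then some subsegment has an affine image $\sigma$, under $F^{k}$ say, of length at least $2/H$ and with $H/2\leq|M(\sigma)|\leq H-c$. Moreover, at times $1,\dots,k$ the orbits of the pairs in this subsegment stay at distance at least $H^{-C}$ from $l+\Z$.
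\end{lemma}

\begin{proof}
By \eqref{eq:M}, Lemma~\ref{lem:good}\ref{good:2} applies with $A=1$. Put $k=\lceil C_{1}\log H\rceil$, enlarging $C_{1}$ so that Lemma~\ref{lem:growth}\ref{gr:phase} applies to $J$ at time $k$. Divide $J$ into cells of equal length between $2\beta^{-k}/H$ and $4\beta^{-k}/H$. For each cell $J_{1}$, \eqref{eq:M} gives
\begin{equation}\label{eq:cell}
|M(J_{1},\delta)-M(J,\delta)|\leq C\log H.
\end{equation}
Let $v=M(J,\delta)/H$ and $\psi(x)=\langle v,\Phi(x+\delta)-\Phi(x)-x\delta'\rangle-Hx$. The increment of $\psi$ over $J_{1}$ is $|J_{1}|(\langle v,M(J_{1},\delta)\rangle-H)$, and these increments sum to zero.

The set $\cK$ is compact and contains no flat state. So for every $(x,y)\in\cK$ and every unit vector $w$, the function $f(t)=\langle w,\Phi(y+t)-\Phi(x+t)\rangle$ on $(-\eta,\eta)$ has a second difference $f(t-s)-2f(t)+f(t+s)$ of modulus at least $c$. By uniform continuity, the three points can be taken in any sufficiently fine equally spaced grid. By \eqref{eq:scaling}, the absolute increments of $\psi$ over the cells inside the base $B$ of a good descendant at a time at most $k$ therefore sum to at least $c|B|$. By Lemma~\ref{lem:good}\ref{good:2}, the negative increments over all cells sum to at most $-c|J|$.

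Discard the cells containing a point $x$ with $\min\{r_{k}(x),r_{k}(x+\delta)\}\leq1/H$. On such a cell this minimum is at most $5/H$, so these cells have total length at most $C|J|/H$. By \eqref{eq:cell}, they contribute at most $C|J|H^{-1}\log H$ in modulus. Hence some remaining cell $J_{1}$ satisfies $\langle v,M(J_{1},\delta)\rangle\leq H-c$. With \eqref{eq:cell} this gives
\[
|M(J_{1},\delta)|^{2}\leq H^{2}-2cH+C\log^{2}H.
\]
The segment $\sigma=F^{k}(J_{1},\delta)$ has the required properties.
\end{proof}

The next proposition is the only place where we use that a whole neighbourhood of $l$ misses $\cM$.

\begin{proposition}\label{prop:separated}
Every non-trivial segment contains a separated segment.
\end{proposition}

\begin{proof}
Otherwise, by Lemma~\ref{lem:germ}, merging pairs are dense in a one-sided germ at $(l,l+1)$. Take $\kappa$ from \ref{T1} for this pair. For large $n\in\cN(l,l+1)$, the germ of length $\kappa\beta^{-n}$ has an affine image $\sigma_{n}$ under $F^{n}$ of length $\kappa$, with difference in $\Lambda_{S}$ and with $|M(\sigma_{n})|\leq Cn$.

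Fix a large $H_{0}\geq1/\kappa$. Starting from $\sigma_{n}$, apply Lemma~\ref{lem:descent} for as long as $|M|\geq H_{0}$. We arrive at a segment of length at least $1/H_{0}$ with $|M|<H_{0}$, along orbits which stay at distance at least $n^{-C}$ from $l+\Z$. By \eqref{eq:M} and \ref{L1}, these final segments have finitely many differences. So infinitely many of them contain a common segment. Merging pairs are dense in it, and we fix such a pair in which neither point is a cut.

Pulling this pair back, we find for infinitely many $n$ a number $t$, with $|t|<\kappa\beta^{-n}$, such that $l+t$ and $l+1+t$ merge under $T_{l}$. From time $n+1$ until they merge, their orbits stay at distance at least $n^{-C}>|t|$ from $l+\Z$, once $n$ is large. Together with \eqref{eq:perturb}, this shows that these are also orbits of $T_{l+t}$, and that they do not return to $l+t$ up to the time of merging. Thus $l+t\in\cM$ for arbitrarily small $t$, contrary to our assumption.
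\end{proof}

\subsection{Steering}\label{sec:steer}

\begin{lemma}\label{lem:gain}
For every $z\in\cK$ and every unit vector $v$, some good descendant of $z$ has displacement $D$ with $\langle v,D\rangle>1$.
\end{lemma}

\begin{proof}
Suppose not, and let $(J,\delta)$ be a separated subsegment of $z$. None of its descendants has difference $0$. So, by Lemma~\ref{lem:good}\ref{good:1}, we have $\langle v,D\rangle\leq C$ for all of its descendants.

Let $J_{1}$ be an interval with closure in $J$, let $n$ be large, and put $r(x)=\min\{r_{n}(x),r_{n}(x+\delta)\}$ for $x\in J_{1}$. If $r(x)>0$, then a subsegment around $x$ has an affine image under $F^{n}$ of length $2r(x)$. This image has a descendant at a time at most $C\log(2/r(x))$. Hence
\[
\langle v,D_{n}(x,x+\delta)\rangle\leq C\log(2/r(x)).
\]
By Lemma~\ref{lem:growth}\ref{gr:phase}, the mean of the right side over $J_{1}$ is bounded independently of $J_{1}$. So \eqref{eq:mean} gives $\langle v,\mu(J_{1}+\delta)-\mu(J_{1})\rangle\leq C$. In other words, if $\psi(x)=\langle v,\Phi(x+\delta)-\Phi(x)\rangle$, then $\psi(x)-Cx$ is non-increasing on $J$. Thus $\psi$ is differentiable almost everywhere on $J$.

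By \eqref{eq:bases} and Lemma~\ref{lem:good}\ref{good:1}, for each $N$ the bases of good descendants at times greater than $N$ cover a fixed proportion of every subinterval of $J$. By the Lebesgue density theorem they cover almost all of $J$. So some point of differentiability of $\psi$ lies in the bases of good descendants $z_{k}$ at times $t_{k}\to\infty$. On these bases $\psi$ differs from an affine function by $o(\beta^{-t_{k}})$. By \eqref{eq:scaling}, any limit of the $z_{k}$ is a flat state in $\cK$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:steer}
There is $R$ such that, for all $z\in\cK$, $W\in E$ and $n\geq R(1+|W|)$, the state $z$ has a descendant at time $n$ whose displacement is within $R$ of $W$.
\end{proposition}

\begin{proof}
The conclusion of Lemma~\ref{lem:gain}, for a given time, is an open condition on $(z,v)$. By compactness, the descendant can always be found at a time at most some $N$. Its displacement then has norm at most $b=CN$.

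Apply this repeatedly. If the time elapsed is $k$ and the displacement so far is $D$, take $v$ in the direction of $\Gamma^{k}(W-D)$, or arbitrarily if $D=W$. The distance $\rho=|W-D|$ is replaced by at most $(\rho^{2}-2\rho+b^{2})^{1/2}$, which is at most $\rho-1/2$ when $\rho\geq b^{2}$. So after $\lceil2|W|\rceil$ steps the distance stays below $b^{2}+b$. Stop at the last step which ends by time $n-n_{1}$. Then finish with any descendant at the remaining time, which lies between $n_{1}$ and $n_{1}+N$.
\end{proof}

\subsection{Distant pairs rarely merge}\label{sec:rare}

\noindent We now make Proposition~\ref{prop:separated} uniform. Say that a state is \textit{near} $W\in E$ if its difference $\delta$ lies in $\Lambda_{S}$ and $|\delta'-W|\leq R$.

\begin{proposition}\label{prop:uniform}
There is $c>0$ such that every state in $\cK$ with difference in $\Lambda_{S}$ contains a separated segment of length $c$.
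\end{proposition}

\begin{proof}
In this proof all separated segments have their differences in $\Lambda$. Such a segment $\sigma$ has a good descendant, by Lemma~\ref{lem:good}\ref{good:1}. So Proposition~\ref{prop:steer} and \eqref{eq:conj} show that, for each $W\in E$,
\begin{equation}\label{eq:spread}
F^{n}\sigma\text{ contains a state near $W$ for all large $n$.}
\end{equation}
Call two segments \textit{linked} if their images under some $F^{n}$ have a segment in common. The same is then true at all later times. Every state near $0$ contains one of finitely many segments $(J,\delta)$ with $J\in\cJ$. Hence, by \eqref{eq:spread}, there is a family $\sigma_{1},\dots,\sigma_{r}$ of pairwise unlinked separated segments with $r$ as large as possible. For any $n$, any choice of segments $\omega_{i}\subset F^{n}\sigma_{i}$ is again such a family.

Fix $W_{0}\in E$. Let $\rho_{1},\dots,\rho_{m}$ be the segments $(J,\delta)$ with
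\[
J\in\cJ,\qquad\delta\in\Lambda,\qquad|\delta|\leq2,\qquad|\delta^{*}|\leq S+1,\qquad|\delta'-W_{0}|\leq R.
\]
A trivial segment with $J\in\cJ$ and $|\delta|\leq2$ merges in bounded time, so it has bounded $\delta'$. Taking $|W_{0}|$ large, we may thus assume that every $\rho_{j}$ is non-trivial. By Proposition~\ref{prop:separated}, each then contains a separated segment.

We claim that there are $N$ and segments $\omega_{i}\subset F^{N}\sigma_{i}$, for $1\leq i\leq r$, such that each $F^{N}\rho_{j}$ contains one of them, say $\omega_{i(j)}$. Start with $N=0$ and $\omega_{i}=\sigma_{i}$, and suppose that $\rho_{1},\dots,\rho_{j-1}$ have been dealt with. The set $F^{N}\rho_{j}$ contains a separated segment. By the maximality of $r$, this segment is linked to some $\omega_{i}$, at time $n$ say. Replace $\omega_{i}$ by a segment common to the two images, replace every other $\omega_{k}$ by a segment in $F^{n}\omega_{k}$, and replace $N$ by $N+n$. The claim follows by induction.

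Shrink the $\omega_{i}$ so that each $\omega_{i(j)}$ is the affine image under $F^{N}$ of a subsegment of $\rho_{j}$ lying at positive distance from the cuts of order at most $N$. Then there are $\eps\in(0,1)$ and $c>0$ with the following property. For $|\theta|<\eps$, the segment $\rho_{j}+(0,\theta)$ has a subsegment of length at least $c$ with affine image
\[
\omega_{i(j)}^{\theta}=\omega_{i(j)}+(0,\beta^{N}\theta).
\]

Let $\theta\in\Lambda$ with $|\theta|,|\theta^{*}|<\eps$. Every state near $W_{0}+\theta'$ contains one of the segments $\rho_{j}+(0,\theta)$. So by \eqref{eq:spread}, for large $n$, each of the $r$ sets $F^{n+N}\sigma_{k}$ contains one of the $r$ segments $\omega_{i}^{\theta}$. As the $\sigma_{k}$ are unlinked, no two of these sets contain the same one. Hence every $\omega^{\theta}_{i}$ occurs, and so every $\omega_{i}^{\theta}$ is separated. It follows that every state near $W_{0}+\theta'$ contains a separated segment of length $c$.

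By \ref{L2}, the points $W_{0}+\theta'$ meet every ball of some radius $R_{1}$. Fix $n\geq R(1+R_{1})$, and let $z\in\cK$ have difference $\delta\in\Lambda_{S}$. Choose $\theta$ as above so that $W=\delta'-\Gamma^{-n}(W_{0}+\theta')$ has norm at most $R_{1}$. By Proposition~\ref{prop:steer} and \eqref{eq:conj}, $z$ has a descendant at time $n$ near $W_{0}+\theta'$. So $z$ contains a separated segment of length $c\beta^{-n}$.
\end{proof}

For $\delta\in\Lambda_{S}$ let $U_{\delta}=\{x\in X\cap(X-\delta)\colon x\sim x+\delta\}$.

\begin{corollary}\label{cor:sum}
We have $\sum_{\delta\in\Lambda_{S}}|U_{\delta}|<\infty$.
\end{corollary}

\begin{proof}
Put $A=2d+1$. By \ref{L1}, it suffices to prove that $|U_{\delta}|\leq CH^{-A}$ when $H=|\delta'|$ is large. Let $q=\lceil C_{A}\log H\rceil$. Call the dyadic intervals with length in $[H^{-A}\beta^{-kq},2H^{-A}\beta^{-kq})$ the cells of level $k$. Let $a_{k}$ be the total length of those which meet $U_{\delta}$.

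Let $0\leq k\leq\log^{2}H$. Among these cells $J$, set aside those which are not contained in $X\cap(X-\delta)$, and those for which $J$ or $J+\delta$ contains a cut of order at most $kq$. By Lemma~\ref{lem:growth}\ref{gr:phase}, their total length is at most $CH^{-A}$. For any other cell, $F^{kq}(J,\delta)$ satisfies the hypotheses of Lemma~\ref{lem:good}\ref{good:2}, by \eqref{eq:conj}. Together with Proposition~\ref{prop:uniform}, this shows that a fixed proportion of $J$ is covered by disjoint intervals which miss $U_{\delta}$ and have length at least $c\beta^{-(k+1)q}$. These are much longer than the cells of level $k+1$. Hence $a_{k+1}\leq(1-c)a_{k}+CH^{-A}$, and iterating gives the bound.
\end{proof}

\subsection{The planar extension}\label{sec:planar}

\noindent Define $\widehat{T}$ on $X\times\R$ by $\widehat{T}(x,s)=(Tx,s/\beta-e(x))$; such extensions by conjugates are standard for Pisot bases, see \cite{KS}. Each branch of $\widehat T$ preserves area. Write $\widehat{T}^{n}(x,s)=(T^{n}x,f_{x,n}(s))$, where $f_{x,n}$ is affine with slope $\beta^{-n}$. By \eqref{eq:orbit},
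\begin{equation}\label{eq:fibres}
\widehat{T}^{n}(x,s)=\widehat{T}^{n}(y,t)\quad\Longleftrightarrow\quad T^{n}x=T^{n}y\ \text{ and }\ t-s=(y-x)^{*}.
\end{equation}
Put $B=X\times I$, let $Y=\bigcap_{n}\widehat{T}^{n}B$, and let $K(x)=\{s\colon(x,s)\in Y\}\subset I$. Since $\widehat{T}B\subset B$ and $\widehat{T}$ is finite-to-one, $\widehat{T}Y=Y$. Comparing areas, $\widehat{T}$ is one-to-one on $Y$ up to a null set.

\begin{lemma}\label{lem:absorb}
Almost every point of $X\times\R$ is eventually mapped into $Y$. In particular $|Y|>0$.
\end{lemma}

\begin{proof}
Let $\nu_{n}(w)$ be the number of preimages of $w$ in $B$ under $\widehat{T}^{n}$. By \eqref{eq:fibres} and Corollary~\ref{cor:sum}, $\int\nu_{n}^{2}\leq S\sum_{\delta\in\Lambda_{S}}|U_{\delta}|\leq C$. So the set of $w\in B$ with $\widehat{T}^{n}w\notin Y$ has measure
\[
\int_{\widehat{T}^{n}B\setminus Y}\nu_{n}\leq C\,|\widehat{T}^{n}B\setminus Y|^{1/2},
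\]
which tends to $0$. Finally, every orbit enters $B$.
\end{proof}

For a bounded Lipschitz function $g$, put $h_{g}(x)=\int_{K(x)}g$ for $x\in X$, and $h_{g}=0$ outside $X$. Let $h=h_{1}$. For almost every $x\in X$,
\begin{equation}\label{eq:hg}
h_{g}(x)=\beta^{-n}\sum_{y\in X,\ T^{n}y=x}h_{g\circ f_{y,n}}(y).
\end{equation}
In particular $Ph=h$, so Theorem~\ref{thm:transfer}\ref{tr:lower} applies to $h$ and provides a constant $c_{0}$. Moreover,
\begin{equation}\label{eq:approx}
\|h_{g\circ f_{y,n}}-g(f_{y,n}(0))\,h\|_{\infty}\leq C_{g}\beta^{-n},
\end{equation}
and by \eqref{eq:pieces} the sum in \eqref{eq:hg} has at most $C\beta^{n}$ terms. So $h_{g}$ is a limit in $L^{\infty}$ of functions of bounded variation. After a change on a null set, it therefore has one-sided limits everywhere and is continuous outside a countable set. Write $[h_{g}](x)=h_{g}(x^{+})-h_{g}(x^{-})$.

\begin{lemma}\label{lem:jump}
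If $k\geq1$ and $g>0$ on $f_{l,k}(I)$, then $[h_{g}](T^{k}l)>0$.
\end{lemma}

\begin{proof}
Since $h\in BV$ is non-zero, it is bounded below on some interval. Iterate this interval until it is first cut, and use $h\circ T\geq h/\beta$. This gives $h(l^{+})>0$.

By \eqref{eq:hg}, for $x\in(l,l+1)$,
\[
[h_{g}](x)=\beta^{-1}\sum_{y\in[l,l+1],\ Ty=x}[h_{g\circ f_{y,1}}](y),
\]
where $f_{y,1}(s)=s/\beta-e(y)$. Iterate this $n>k$ times from $x=T^{k}l$, stopping a chain of preimages when it reaches $l$ or $l+1$. As $l\notin\Q(\beta)$, a chain can do so only at step $k$. As $l\not\sim l+1$, no chain reaches $l+1$. So exactly one chain is stopped, and it contributes
\[
\beta^{-k}h_{g\circ f_{l,k}}(l^{+})\geq\beta^{-k}h(l^{+})\min_{f_{l,k}(I)}g>0.
\]
The remaining chains end at no more than $C\beta^{n}$ distinct points. By \eqref{eq:approx}, their total contribution has modulus at most $\beta^{-n}(\|g\|_{\infty}\operatorname{Var}h+CC_{g})$, which tends to $0$.
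\end{proof}

We conclude by showing that, on the contrary, some of these jumps vanish. The passage from positive measure to whole intervals is in the spirit of Schief's theorem on self-similar sets \cite{Schief}.

\begin{proof}[Proof of Theorem~\ref{thm:matching}\ref{match:Salem}]
For $x\in X$ let $L_{k}(x)=\{s\colon\widehat{T}^{k}(x,s)\in Y\}=f_{x,k}^{-1}K(T^{k}x)$. By \eqref{eq:fibres}, this is the union of the \textit{tiles} $K(y)-(y-x)^{*}$ over the points $y\in X$ with $T^{k}y=T^{k}x$. For almost every $x$, the tiles belonging to all $y\in X$ with $y\sim x$ have the following properties. They are disjoint up to null sets, and by Lemma~\ref{lem:absorb} they cover almost all of $\R$. Each has diameter at most $S$, and has measure either $0$ or at least $c_{0}$.

Choose a compactly supported Lipschitz function $g_{0}\geq\mathbf{1}_{[-3S/2,3S/2]}$, and put
\[
u_{k}(x)=\int_{\R\setminus L_{k}(x)}g_{0}=\int g_{0}-\beta^{k}h_{g_{0}\circ f_{x,k}^{-1}}(T^{k}x).
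\]
Then $u_{k}\to0$ almost everywhere, and each $u_{k}$ agrees almost everywhere with a function that is continuous outside a countable set. So the interval given by \ref{T3} contains an open interval $J$ on which, for some $k$, we have $u_{k}<c_{0}$ almost everywhere. We may assume that $T^{k}$ maps $J$ affinely, so that $f=f_{x,k}$ does not depend on $x\in J$.

For almost every $x\in J$, a tile of positive measure which meets $I$ is one of those forming $L_{k}(x)$, since otherwise it would contribute at least $c_{0}$ to $u_{k}(x)$. Hence $I\subset L_{k}(x)$, that is, $f(I)\subset K(T^{k}x)$, up to a null set. So if $g(s)=\dist(s,\R\setminus f(I))$, then $h_{g}$ is constant almost everywhere on the open interval $T^{k}J$.

Choose $n\geq1$ with $T^{n}l\in J$. Then $[h_{g}](T^{n+k}l)=0$. However, $f_{l,n+k}(I)=f(f_{l,n}(I))$ lies in the interior of $f(I)$, where $g>0$. This contradicts Lemma~\ref{lem:jump}. The assumption made at the start of this section is therefore false, and $\cM$ is dense.
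\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:roots}}\label{sec:main}

\noindent That density of matching implies density of the parameters of finite type is due to Sun, Li and Ding \cite{SLD}. For the open set $\cM$ the argument is short, and we include it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \ref{main:sft} implies \ref{main:sofic}. If $\Omega_{\beta,\alpha}$ is sofic and $0<\alpha<2-\beta$, then by Theorem~\ref{thm:kneading} the orbits of $0$ under $T^{+}_{\beta,\alpha}$ and of $1$ under $T^{-}_{\beta,\alpha}$ are finite. So \ref{main:sofic} implies \ref{main:PS}, by Proposition~\ref{prop:converse}.

Assume \ref{main:PS}, so that $\cM$ is dense. Every subinterval of $(0,(2-\beta)/(\beta-1))$ then contains an open interval $L$ on which the condition defining $\cM$ holds with a fixed $n$. As long as no $l\in L$ is a cut of $T_{l}$ of order at most $k$, the function $l\mapsto T_{l}^{k}(l)-l\in[0,1)$ is affine on $L$ with slope $\beta^{k}-1$. Hence there is a least $k>n$ for which some $l\in L$ satisfies $T^{k}_{l}(l)=l$. For $\alpha=(\beta-1)l$, the orbits of $0$ and $1$ both reach $p$ for the first time at time $k-1$. So both kneading invariants are periodic, and $\Omega_{\beta,\alpha}$ is of finite type by Theorem~\ref{thm:kneading}.
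\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
We use the renormalisation of \cite{Glendinning,Palmer}, as in \cite{QSW}. The affine map $\alpha\mapsto\tilde\alpha=(\beta u\alpha-1)/(\beta-1)$ sends $I_{n}(\beta)$ onto $[0,2-\beta^{n}]$. For $\alpha$ in the interior of $I_{n}(\beta)$, put
\[
g(x)=\beta x+\alpha,\qquad a=g^{n-1}(0),\qquad\lambda=\beta^{n-2}(\beta-1).
\]
A direct computation shows that $x\mapsto a+\lambda x$ conjugates $T^{\pm}_{\beta^{n},\tilde\alpha}$ to the map of $[a,a+\lambda]$ given by $g^{n-2}(g^{2}(x)-1)$ to the left of $p$, and by $g^{n-1}(g(x)-1)$ to the right of $p$. We have $g(a)=\alpha u>p$ and $a+\lambda\leq p+\beta^{-n}\lambda<1$, and also $g(x)>x$ for $x\geq0$. So these two formulae describe $(T^{\pm}_{\beta,\alpha})^{n}$ on $[a,a+\lambda]$. By Theorem~\ref{thm:kneading}, $\Omega_{\beta,\alpha}$ is therefore of finite type if and only if $\Omega_{\beta^{n},\tilde\alpha}$ is. The first assertion now follows from Theorem~\ref{thm:main}.

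The greedy and lazy $\beta$-shifts are conjugate. If they are sofic, then $\beta$ is a Perron number \cite{Lind}, that is, $|\gamma|<\beta$ for every other conjugate $\gamma$. In that case $\gamma^{n}$ is a conjugate of $\beta^{n}$ different from $\beta^{n}$. If $\beta^{n}$ is a Pisot or a Salem number, this gives $|\gamma|\leq1$, and so $\beta$ is a Pisot or a Salem number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
S. Akiyama and V. Komornik,
Discrete spectra and Pisot numbers,
\textit{J.\ Number Theory} \textbf{133} (2013), 375--390.

\bibitem{BD}
M. Barge and B. Diamond,
Coincidence for substitutions of Pisot type,
\textit{Bull.\ Soc.\ Math.\ France} \textbf{130} (2002), 619--626.

\bibitem{BG}
A. Boyarsky and P. G\'ora,
\textit{Laws of chaos},
Birkh\"auser, 1997.

\bibitem{Boyd}
D. W. Boyd,
On the beta expansion for Salem numbers of degree 6,
\textit{Math.\ Comp.} \textbf{65} (1996), 861--875.

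\bibitem{BCK}
H. Bruin, C. Carminati and C. Kalle,
Matching for generalised $\beta$-transformations,
\textit{Indag.\ Math.} \textbf{28} (2017), 55--73.

\bibitem{BK}
H. Bruin and G. Keszthelyi,
On co-$\sigma$-porosity of the parameters with dense critical orbits for skew tent maps and matching on generalized $\beta$-transformations,
arXiv:2106.04711.

\bibitem{DH}
K. Dajani and Y. Huang,
Approximation properties of the intermediate $\beta$-expansions,
arXiv:2409.14428.

\bibitem{Feng}
D.-J. Feng,
On the topology of polynomials with bounded integer coefficients,
\textit{J.\ Eur.\ Math.\ Soc.} \textbf{18} (2016), 181--193.

\bibitem{Glendinning}
P. Glendinning,
Topological conjugation of Lorenz maps by $\beta$-transformations,
\textit{Math.\ Proc.\ Camb.\ Phil.\ Soc.} \textbf{107} (1990), 401--413.

\bibitem{HK}
F. Hofbauer and G. Keller,
Ergodic properties of invariant measures for piecewise monotonic transformations,
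\textit{Math.\ Z.} \textbf{180} (1982), 119--140.

\bibitem{KS}
C. Kalle and W. Steiner,
Beta-expansions, natural extensions and multiple tilings associated with Pisot units,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{364} (2012), 2281--2318.

\bibitem{Kowalski}
Z. S. Kowalski,
Invariant measure for piecewise monotonic transformation has a positive lower bound on its support,
\textit{Bull.\ Acad.\ Polon.\ Sci.\ S\'er.\ Sci.\ Math.} \textbf{27} (1979), 53--57.

\bibitem{LY}
A. Lasota and J. A. Yorke,
On the existence of invariant measures for piecewise monotonic transformations,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{186} (1973), 481--488.

\bibitem{LSS}
B. Li, T. Sahlsten and T. Samuel,
Intermediate $\beta$-shifts of finite type,
\textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{36} (2016), 323--344; arXiv:1401.7027.

\bibitem{LSSS}
B. Li, T. Sahlsten, T. Samuel and W. Steiner,
Denseness of intermediate $\beta$-shifts of finite type,
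\textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{147} (2019), 2045--2055; arXiv:1709.08035.

\bibitem{Lind}
D. Lind,
The entropies of topological Markov shifts and a related class of algebraic integers,
\textit{Ergodic Theory Dynam.\ Systems} \textbf{4} (1984), 283--300.

\bibitem{Palmer}
M. R. Palmer,
\textit{On the classification of measure preserving transformations of Lebesgue spaces},
Ph.D.\ thesis, University of Warwick, 1979.

\bibitem{Parry60}
W. Parry,
On the $\beta$-expansions of real numbers,
\textit{Acta Math.\ Acad.\ Sci.\ Hungar.} \textbf{11} (1960), 401--416.

\bibitem{Parry64}
W. Parry,
Representations for real numbers,
\textit{Acta Math.\ Acad.\ Sci.\ Hungar.} \textbf{15} (1964), 95--105.

\bibitem{QSW}
B. Quackenbush, T. Samuel and M. A. West,
Periodic intermediate $\beta$-expansions of Pisot numbers,
arXiv:2004.13386.

\bibitem{Renyi}
A. R\'enyi,
Representations for real numbers and their ergodic properties,
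\textit{Acta Math.\ Acad.\ Sci.\ Hungar.} \textbf{8} (1957), 477--493.

\bibitem{Schief}
A. Schief,
Separation properties for self-similar sets,
\textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{122} (1994), 111--115.

\bibitem{Schmidt}
K. Schmidt,
On periodic expansions of Pisot numbers and Salem numbers,
\textit{Bull.\ London Math.\ Soc.} \textbf{12} (1980), 269--278.

\bibitem{SLD}
Y. Sun, B. Li and Y. Ding,
Subshifts of finite type and matching for intermediate $\beta$-transformations,
arXiv:2211.15239.

\end{thebibliography}
\end{document}
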